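# Slow relaxation in insulating granular films: a sum rule for the penetration of the gate disturbance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Field effect experiments on granular Al indicate that a gate voltage step disturbs only a layer of about 10 nm, which has been identified with a metallic screening length. We prove that the total disturbance stays bounded as the thickness grows, in a three-dimensional model with long-range Coulomb interactions and a slowly polarizing dielectric. The result holds at any temperature and coupling strength. The mean square change of the junction voltages, summed over the film and integrated over the logarithm of time, equals a work measurable at the gate. This work is bounded by the charging energy of a single layer of grains. The number of junctions whose conductance changes is thus at most proportional to the area. In the Coulomb blockade regime, the free energy obeys the observed slope ratio law with a bounded penetration length. This length differs from the electrostatic screening length, which we bound separately.

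&nbsp;

The conductance of many disordered insulators decreases logarithmically after a cool down, and a stay at fixed gate voltage leaves a dip in later gate sweeps [1,2]. Delahaye, Honoré and Grenet found that part of this relaxation ignores the gate in thick granular Al films [3]. They assumed that only a layer of thickness $L_{sc}$ is disturbed. For a film of thickness $T_h$, the ratio of the relaxation slopes inside and outside the dip is then

$$SR=\frac{T_h}{T_h-L_{sc}}. \tag{1}$$

Their data gave $L_{sc}\simeq10$ nm, which they interpreted as a metallic screening length. This length was later found to decrease on warming [4] and to lie between 1 and 7 nm in amorphous NbSi [5]. In indium oxide, however, the disturbance extends beyond 70 nm [6]. The origin of the penetration length and its relation to screening are debated [5,6].

Theory has not settled the matter. Mean field theory gives a screening length that diverges at low temperature and decreases with time [7]. Simulations find that an injected charge can trigger avalanches as large as the sample [8]. Theories of the dip, based on the Coulomb gap [9] or on a slow polarization around the carriers [2,10], do not prove that its depth is limited. To our knowledge, no upper bound on this depth is known for an interacting film.

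In this Letter we obtain such a bound from an exact sum rule. We assume neither a two-layer structure, nor decaying correlations, nor the absence of a glass transition. The mechanism is that an aged film dissipates energy wherever it is disturbed, while the work available from the gate is only proportional to the area.

We set $e=k_B=1$ and $\beta=1/T$. The grains $i$ carry integer charges $n_i$. A junction $b$ of capacitance $c_b\ge c_{\min}$ joins two grains, or a grain and a grounded contact. Let $d_b$ be the integer vector that describes the transfer of one charge across it, and put

$$K=\sum_b c_b\,d_bd_b^{\mathsf T},\qquad c_i=K_{ii}\le c_{\max}.$$

The $N_S$ grains of the first layer $S$ have capacitances $c_{g,i}$ to the gate, with sum $C_G$. The capacitance matrix is $C=K+\mathrm{diag}(c_g)$. With $U=C^{-1}$ and offset charges $\theta$, the energy is

$$H=\tfrac12(n-\theta)\cdot U(n-\theta).$$

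A gate voltage $V$ shifts $\theta$ by the vector $s$, where $s_i=-c_{g,i}V$, and adds the constant $-C_GV^2/2$. The charging energy of a grain is $E_i=U_{ii}/2$. Since $U_{ii}=\max_\phi(2\phi_i-\phi\cdot C\phi)$, adding layers can only lower it. The grains of $S$ therefore satisfy $E_i\le E_C$, with $E_C$ independent of $T_h$.

The slow variables are polarization modes of the barriers, as in Refs. [2,10]. The modes faster than $t$ increase each $c_b$ by the fraction $\tau(t)=\alpha\ln(t/t_0)$, and we use $\tau$ to label them. Those in an interval $\delta\tau$ carry a charge $x_b$, which costs $x_b^2/(2c_b\delta\tau)$ and shifts $\theta$ by $x_bd_b$. Our one dynamical assumption is the usual one for a very broad distribution of times: on the time scale $t$, the electrons and the faster modes are in equilibrium, and the slower modes are frozen.

The partition function $Z_\tau(\theta)=e^{-\beta F_\tau(\theta)}$ of the fast variables is then the convolution of $\sum_ne^{-\beta H}$ with a Gaussian of covariance $T\tau K$. Up to a constant factor, it is the partition function of the electrons with the capacitance matrix $C_\tau=C+\tau K$. It has period 1 in each $\theta_i$ and obeys a heat equation. In terms of the mean grain potentials $\phi=-\nabla F_\tau=C_\tau^{-1}(\langle n\rangle-\theta)$, this equation reads

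$$\partial_\tau F_\tau=\tfrac T2\,\mathrm{tr}(K\nabla^2F_\tau)-u_\tau,\qquad u_\tau=\tfrac12\phi\cdot K\phi. \tag{2}$$

The film ages at $V=0$ for a time $t_w$, and we write $\gamma=\tau(t_w)$. The modes slower than $t_w$ are included in static offsets $q$. The gate is then stepped to $V$, and the film is observed a time $t<t_w$ later. The modes between $\tau=\tau(t)$ and $\gamma$ still have their aged values. Adding their shifts to $q$ gives the offsets $\theta_\tau$, with probability density

$$Z_\tau(\theta)\,\mathcal G(\theta-q)/Z_\gamma(q), \tag{3}$$

where $\mathcal G$ is the Gaussian of covariance $T(\gamma-\tau)K$. An overbar denotes the average over (3) and over independent $q_i$, uniform modulo 1.

The step changes the mean voltage across junction $b$ by $\delta v_b=d_b\cdot[\phi(\theta_\tau+s)-\phi(\theta_\tau)]$. We measure the disturbance of the whole film by

$$\mathcal E_\tau=\tfrac12\sum_b c_b\,(\delta v_b)^2 .$$

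This sum contains no cancellation, so it counts random rearrangements at every depth. We also define $\Phi_\tau(\theta)=F_\tau(\theta+s)-F_\tau(\theta)$ and the excess work $W(t)=\overline{\Phi_\tau(\theta_\tau)}$. Let $\nu_i$ be the fractional part of $|s_i|$. Our main result is that, for every thickness, every $T>0$, every $\alpha$ and every $V$,

$$\boxed{\ \alpha\int_t^{t_w}\overline{\mathcal E}_{\tau(t')}\,\frac{dt'}{t'}=W(t)\le W_{\max}\equiv\sum_{i\in S}\nu_i(1-\nu_i)E_i\le\frac{N_SE_C}{4}.\ } \tag{4}$$

Averaged in $\ln t$ over any window $t_0\le t_1<t_2\le t_w$, the disturbance is thus at most $W_{\max}/[\alpha\ln(t_2/t_1)]$, however thick the film is.

We first prove the inequality. The function $F_\tau-\theta\cdot U\theta/2$ is concave, being $-T$ times the logarithm of a positive mixture of exponentials linear in $\theta$. For any vector $h$ and integer vector $k$, periodicity and concavity give

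$$F_\tau(\theta+h)=F_\tau(\theta+h-k)\le F_\tau(\theta)-\phi\cdot(h-k)+\tfrac12(h-k)\cdot U(h-k).$$

Take $k$ random with mean $h$, so that the linear term averages to zero. Exchanging the two points gives the opposite bound, and hence

$$|F_\tau(\theta+h)-F_\tau(\theta)|\le\tfrac12\,\mathrm{tr}[U\,\mathrm{Cov}(k)]. \tag{5}$$

For $h=s$, round each $s_i$ independently to one of its two neighboring integers. The covariance is diagonal, with entries $\nu_i(1-\nu_i)$, so the long-range part of $U$ drops out. We obtain $|\Phi_\tau(\theta)|\le W_{\max}$ for every $\theta$ and $\tau$.

To prove the equality, regard $\theta_\tau$ as a function of $r=\gamma-\tau$. It is a Brownian path started at $q$ and reweighted by $Z_0(\theta_0)/Z_\gamma(q)$. Such a path has the drift $TK\nabla\ln Z_\tau$, so that

$$d\theta=K\phi\,dr+(TK)^{1/2}d\xi, \tag{6}$$

where $\xi$ is a standard Brownian motion. Write $\phi'=\phi(\theta+s)$. By Itô's formula and Eq. (2), the drift of $\Phi_\tau(\theta_\tau)$ is

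$$\tfrac12\phi'\cdot K\phi'-\tfrac12\phi\cdot K\phi-\phi\cdot K(\phi'-\phi)=\mathcal E_\tau .$$

With $I=\int_\tau^\gamma\mathcal E_{\tau'}d\tau'$, we therefore have

$$\Phi_\tau(\theta_\tau)-\Phi_\gamma(q)=I+M, \tag{7}$$

where $M$ is a martingale of quadratic variation $2TI$. The mean of $M$ vanishes. So does that of $\Phi_\gamma(q)$, because $q$ and $q+s$ have the same distribution modulo 1. This proves Eq. (4).

The identity (7) is an electrostatic form of Verdú's relation between relative entropy and the error of a mismatched estimator [11]. The process (6) is known as stochastic localization or Polchinski flow [12], and the last step is the statistical tilt symmetry of pinned systems [13]. What we add is the identification of aging with this process, the bound uniform in thickness, and the consequences below.

One might worry that the result depends on the disorder average. It does not. For any fixed $q$, Eq. (7) gives $I+M\le2W_{\max}$, and $\exp(-\beta M/2-\beta I/4)$ has mean 1. The mean of $e^{\beta I/4}$ is therefore at most $e^{\beta W_{\max}}$. In a single cool down of any sample,

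$$\mathrm{Prob}\,(I>4W_{\max}+4Tz)\le e^{-z}.$$

Weak tunneling is not needed either. The electrons enter the proof only through periodicity and concavity, and both hold in the phase description of junctions of arbitrary conductance [14].

We can now test Eq. (1) on the mean free energy $\overline{F_\tau(\theta_\tau+s)}$, at fixed sweep time $t$ and increasing age $t_w$. Let $[\,\cdot\,]$ denote the average over uniform $\theta$. At $t_w=t$ the mean free energy is $[F_\tau]$ for every $V$. By Eqs. (2) and (6), $F_\tau(\theta_\tau)$ has the drift $-u_\tau$, and $\partial_\tau[F_\tau]=-[u_\tau]$. Aging therefore lowers the free energy at $V=0$ by

$$B=\int_\tau^\gamma\big([u_{\tau'}]+\overline{u}_{\tau'}\big)\,d\tau',$$

and at gate voltage $V$ by $B-W$. The ratio of these two amplitudes, which is the slope ratio when both are linear in $\ln t_w$, is

$$\frac{B}{B-W}=\frac{T_h}{T_h-L_p},\qquad L_p=\frac{T_hW}{B}. \tag{8}$$

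So far this only defines the penetration length $L_p$. The content of Eq. (1) is that $L_p$ stays bounded, which requires $B$ to grow as the volume.

Since $[\nabla^2F_\tau]=0$, the thermal variance of the charges satisfies

$$[\mathrm{Var}\,n_i]=T(C_\tau)_{ii}. \tag{9}$$

As $n_i$ is an integer, $[\langle(n_i-\theta_i)^2\rangle]\ge1/12$. For $i\notin S$ we have $\langle n_i\rangle-\theta_i=(1+\tau)(K\phi)_i$, whose mean square is thus at least $1/12-(1+\tau)Tc_i$. Next, the Cauchy–Schwarz inequality at each grain gives, for any vector $\psi$,

$$\tfrac12\psi\cdot K\psi\ge\sum_i\frac{(K\psi)_i^2}{4c_i}. \tag{10}$$

Assume the Coulomb blockade condition $24(1+\gamma)Tc_{\max}\le1$. It is amply met at 4 K with the value $c_b\simeq10^{-19}$ F of Ref. [3]. If $N_B$ grains lie outside $S$, then $[u_{\tau'}]\ge N_B/[96(1+\gamma)^2c_{\max}]$ for all $\tau'\le\gamma$. The same bound holds for $\overline u_{\tau'}$. Indeed, the potentials at level $\gamma$ are conditional averages of those at level $\tau'$, so $\overline u_{\tau'}\ge[u_\gamma]$ by convexity. We conclude that

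$$0\le L_p\le\frac{12(1+\gamma)^2\,c_{\max}E_C}{\alpha\ln(t_w/t)}\;\frac{T_hN_S}{N_B}. \tag{11}$$

The last factor is about one grain size, so the bound does not grow with $T_h$.

We turn to the conductance. Let $X_b$ be the instantaneous voltage across junction $b$, and let $U_b=d_b\cdot Ud_b\le1/c_{\min}$. A hop costs $\Delta=X_b+U_b/2$. With a tunnel resistance $R_b$ and the standard sequential tunneling rate, the junction conductance is

$$g_b=\frac1{R_b}\left\langle\frac{\beta\Delta}{e^{\beta\Delta}-1}\right\rangle .$$

Let $N_\epsilon$ be the number of junctions for which the step changes $\ln g_b$ by more than $\epsilon$. We claim that

$$\overline N_\epsilon\le\frac{2\,e^{\beta/(4c_{\min})}}{c_{\min}\,\eta^2}\;\overline{\mathcal E}_\tau, \tag{12}$$

where $\eta>0$ depends only on $\epsilon$, $T$ and $c_{\min}$. By Eq. (4), the window average of $\overline N_\epsilon$ is then at most proportional to the area. This is a precise version of the hypothesis made in Ref. [3].

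To prove Eq. (12), complete the square in $H$:

$$\ln\langle e^{\beta yX_b}\rangle=\beta\,[\,y^2U_b/2-f_b(y)\,],\qquad f_b(y)=F_\tau(\theta+yd_b)-F_\tau(\theta).$$

The function $f_b$ has period 1. Equation (5), with $k$ equal to $0$ or $d_b$, gives $|f_b|\le U_b/8$. All the distributions of $X_b$ thus have uniformly bounded exponential moments of every order. They form a relatively compact family, on which $R_bg_b$ is bounded above and away from zero.

Let primes denote values after the step. There is an $\eta$ such that $\sup_y|f_b'-f_b|\le\eta$ implies $|\ln(g_b'/g_b)|\le\epsilon$. Otherwise, a sequence of counterexamples would have a subsequence converging to two distributions with the same Laplace transform but different values of $R_bg_b$, which is impossible. Moreover,

$$\sup_y|f_b'-f_b|^2\le\int_0^1\delta v_b(\theta+yd_b)^2\,dy .$$

Averaged over $q$, the density (3) becomes $Z_\tau\,(\mathcal G*Z_\gamma^{-1})$ on the unit torus. A shift by $yd_b$ changes each of its two factors by at most a factor $e^{\beta U_b/8}$. The mean of the last integral is therefore at most $e^{\beta U_b/4}\,\overline{\delta v_b^2}$. Markov's inequality and a sum over $b$ give Eq. (12).

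It follows that the relative dip vanishes in thick films. Consider a cubic array between two planar contacts, with $R_b$ between two positive constants, and let $G$ be the conductance of the resistor network $g_b$. We need to know that a few junctions cannot carry most of the power, which Meyers' argument provides [15]. Reflections in the faces turn the array into a periodic network. Its voltage drops obey

$$v=v_0+\Pi\,[(1-g/g_{\max})\,v],$$

where $v_0$ is the uniform field and $\Pi$ is the orthogonal projection on periodic gradients. This projection has norm 1 on $\ell^2$. It is also bounded on $\ell^4$ independently of the periods, by the lattice Calderón–Zygmund inequality transferred to the torus [16]. By interpolation, $\|\Pi\|_m(1-g_{\min}/g_{\max})<1$ for some $m>2$, and hence $\|v\|_m\le\mathrm{const}\,\|v_0\|_m$.

By Hölder's inequality, a fraction $\rho$ of the junctions then dissipates at most a fraction $\mathrm{const}\,\rho^{1-2/m}$ of the power. Using the potential of each network as a trial function for the other, we find

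$$|\ln(G'/G)|\le\epsilon+\mathrm{const}\,\rho^{1-2/m},$$

where $\rho$ is the fraction of junctions counted by $N_\epsilon$. The window average of $\overline\rho$ is $O(1/T_h)$, and $\epsilon$ is arbitrary. The window average of $\overline{|\ln(G'/G)|}$ thus tends to zero as $T_h\to\infty$, uniformly in the lateral size.

A similar bound holds when the slow variables are the electrons themselves. Set $\alpha=0$, and give the grains independent charging times drawn from one continuous distribution. The grains slower than $t_w$ keep fixed charges, independent of the offsets of the others. The others form a set $\Lambda$, with equilibrium distribution $\pi$ at $V=0$ and $\pi'$ at $V$. At time $t$ after the step, each grain of $\Lambda$ is still frozen with some probability $p$, and the rest are in equilibrium given the frozen charges.

Let $D_i$ be the relative entropy between the resulting distributions of $n_i$ without and with the step. Let $\mathcal D(p)$ be the mean relative entropy between the marginals of $\pi$ and $\pi'$ on the frozen grains. As in the pinning lemma of statistical inference [17], the chain rule gives $d\mathcal D/dp=\sum_i\overline D_i/(1-p)$. Therefore

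$$\int_0^1dp\sum_i\overline D_i\le\mathcal D(1)=\tfrac\beta2\,(Us)_\Lambda\cdot U_{\Lambda\Lambda}^{-1}(Us)_\Lambda\le\tfrac\beta2\,s\cdot Us\le\tfrac\beta2\,C_GV^2. \tag{13}$$

The equality holds because the step acts on $\Lambda$ as a shift of its uniform offsets by $U_{\Lambda\Lambda}^{-1}(Us)_\Lambda$. The last inequality uses $C\ge\mathrm{diag}(c_g)$. By Pinsker's inequality, the mean number of appreciably disturbed grains, averaged over any window of $p$, is again at most proportional to the area.

Let us now discuss whether $L_p$ is a screening length. The mean gate charge is $Q_G=C_GV-\partial W/\partial V$, so $W$ measures the departure from an ideal metallic electrode. For a cubic array of spacing $a$ and junction capacitance $c$, the permittivity is $c/a$. The electrostatic screening length $\lambda$ is then naturally defined by

$$W=\frac{\lambda\,\sigma^2A}{2c/a},$$

where $A$ is the area and $\sigma=C_GV/A$. For a metal, and to first order in $\lambda$, this is the Thomas–Fermi length. Equation (4) shows that $\lambda$ decreases with time, the trend found in Ref. [7]. If the gate induces $\nu<1$ charges per surface grain, it also gives

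$$\lambda\le2cE_C\,a\,\frac{1-\nu}{\nu} \tag{14}$$

at any temperature and any $\alpha$. For a thick array, the half-space lattice Green function gives $2cE_C\simeq0.34$. With 10 V across 100 nm of SiO$_2$, as in Ref. [3], the bound is about 7 nm for $a=2$ nm and 3 nm for $a=4$ nm. Both values are below the measured 10 nm.

The two notions separate completely at $t=t_w$. There $\lambda=0$, and the averaged potential of every grain vanishes at every $V$. Yet the film is disturbed. For $i\in S$ we have $(C_\gamma\delta\phi)_i=\delta\langle n_i\rangle-s_i$. By Eq. (9), each of the two values of $\langle n_i\rangle$ lies within an rms distance $[T(C_\gamma)_{ii}]^{1/2}$ of the integers. Equation (5) gives $|\phi_i|\le E_i$. Using Eq. (10), we obtain

$$\overline{\mathcal E}_\gamma\ge\sum_{i\in S}\frac{\Big(\min(\nu_i,1-\nu_i)-2\sqrt{T(C_\gamma)_{ii}}-2c_{g,i}E_i\Big)_+^2}{4(1+\gamma)^2c_i},$$

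where $(x)_+=\max(x,0)$. The bracket is about 0.1 for 3 nm grains at 4 K and 10 V. A disturbance proportional to the area thus coexists with perfect average screening, and a large penetration length, as in indium oxide, does not by itself imply poor screening.

Differentiating Eq. (4) gives a way to measure the disturbance without any model of the conductance:

$$\frac{\partial Q_G}{\partial\ln t}=\alpha\,\frac{\partial\overline{\mathcal E}}{\partial V}.$$

The creep of the gate charge after a step therefore gives the total disturbance, and its window average must stay bounded as $T_h$ increases.

These results have limits. The $1/T_h$ bound is proved for the free energy and for the fraction of disturbed junctions, whereas for $G$ we prove only that the relative dip tends to zero. We have not determined the depth profile, and nothing here implies that it is exponential. Finally, Eq. (11) does not predict the value 10 nm. For $\alpha\ln(t_w/t)=10^{-2}$, it allows about $10^3$ grain sizes.

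In summary, the finite penetration of the gate disturbance, inferred so far from a two-layer picture, follows from an exact sum rule in an aged interacting film. The penetration length and the electrostatic screening length are different quantities, and each obeys its own bound. Measuring the gate charge together with the conductance would allow them to be compared in the same sample.

---

[1] M. Ben-Chorin, D. Kowal and Z. Ovadyahu, Phys. Rev. B **44**, 3420 (1991).

[2] T. Grenet, J. Delahaye, M. Sabra and F. Gay, Eur. Phys. J. B **56**, 183 (2007).

[3] J. Delahaye, J. Honoré and T. Grenet, Phys. Rev. Lett. **106**, 186602 (2011).

[4] J. Delahaye and T. Grenet, arXiv:1207.1558.

[5] J. Delahaye *et al.*, arXiv:2001.01437.

[6] Z. Ovadyahu, arXiv:1406.6455; arXiv:2004.06323.

[7] M. Müller and S. Pankov, Phys. Rev. B **75**, 144201 (2007).

[8] M. Palassini and M. Goethe, J. Phys.: Conf. Ser. **376**, 012009 (2012).

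[9] E. Lebanon and M. Müller, Phys. Rev. B **72**, 174202 (2005).

[10] R. E. Cavicchi and R. H. Silsbee, Phys. Rev. B **38**, 6407 (1988); V. I. Kozub *et al.*, arXiv:0805.3840; A. L. Burin and A. K. Kurnosov, arXiv:1007.1043.

[11] S. Verdú, IEEE Trans. Inf. Theory **56**, 3712 (2010).

[12] R. Eldan, Geom. Funct. Anal. **23**, 532 (2013); R. Bauerschmidt, T. Bodineau and B. Dagallier, Probab. Surv. **21**, 200 (2024).

[13] U. Schulz, J. Villain, E. Brézin and H. Orland, J. Stat. Phys. **51**, 1 (1988).

[14] V. Ambegaokar, U. Eckern and G. Schön, Phys. Rev. Lett. **48**, 1745 (1982).

[15] N. G. Meyers, Ann. Scuola Norm. Sup. Pisa **17**, 189 (1963).

[16] A. Gloria and F. Otto, arXiv:1104.1291, Sec. 4.2; K. de Leeuw, Ann. Math. **81**, 364 (1965).

[17] A. Montanari, Eur. Trans. Telecommun. **19**, 385 (2008).
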